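\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\ts}{\medskip\noindent{\bf Proof.}\ }
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\CC}{{\bf C}}
\newcommand{\PP}{{\bf P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\tT}{{\tilde T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Invariant linear systems on Naruki's moduli space]
{The invariant linear systems on Naruki's moduli space of marked cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Van Geemen found a space of Laurent polynomials which defines the map from Naruki's moduli space of marked cubic surfaces to $\PP^9$. We extend this to every divisor class which is invariant under the Weyl group of $E_6$. We determine the dimension and the base scheme of each of these complete linear systems, and we show that their ring of sections is minimally generated by $78$ elements. We then prove that the map to the invariant quintic in $\PP^5$, whose degree was known to be at least ten, has degree $40$ and monodromy group $S_{40}$.
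\end{abstract}

\maketitle

\section*{Introduction}

The moduli space $\cM^0$ of smooth marked cubic surfaces has a compactification $\cM$, coming from geometric invariant theory, with $40$ singular points, the cusps. Naruki's cross ratio variety $\cC$ \cite{N} resolves these points. Its boundary consists of the sum $D$ of $36$ divisors of nodal surfaces and the sum $E$ of the $40$ exceptional divisors. The Weyl group $W=W(E_6)$ acts on all of these spaces.

Coble \cite{C} and Allcock and Freitag \cite{AF} found an equivariant embedding of $\cM$ in $\PP^9$. The main theorem of van Geemen's paper \cite[Theorem 5.7]{vG} says that the resulting morphism
$$
F:\cC\longrightarrow\cM\subset\PP^9
$$
is given by an explicit ten dimensional space $V$ of functions on the torus of type $D_4$. Let $H$ be the hyperplane class of $F$. The $W$-invariant divisor classes on $\cC$ are the $kH-mE$ with $k,m\in\ZZ$. Every equivariant rational map from $\cM^0$ to a projective space is thus defined by a subspace of one of the spaces
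$$
V_{k,m}=H^0(\cC,kH-mE).
$$

Some of these are well understood. For $m=0$ there are the results of Freitag \cite{Fre} on the ring of modular forms, the Riemann--Roch computation of Colombo and van Geemen \cite{CG}, the completeness of $V$ \cite{CGL}, and the computation of the ideal of $\cM$ in \cite{RSS}. The class $3H-E$ is the log canonical class. It is ample by Hacking, Keel and Tevelev \cite{HKT}, and Sturmfels and Telen \cite{ST} recently computed the corresponding embedding in $\PP^{149}$. For general $(k,m)$ the closest work is that of Schock \cite{S}. He found the invariant nef and effective cones and the stable base loci, which describe sufficiently divisible multiples of a class.

In this paper we treat every pair $(k,m)$. We describe $V_{k,m}$ by Laurent polynomials and show that the ring $\bigoplus V_{k,m}$ is generated by the $W$-orbits of six explicit functions. A minimal set of generators has $78$ elements (Theorem \ref{gens}). In Theorem \ref{systems} we give the dimension and the base scheme of each $V_{k,m}$; its four cases correspond to Schock's four chambers. In particular, every invariant nef class is base point free and every invariant ample class is very ample. The relations between the generators are not determined here.

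Van Geemen also used products of five elements of $V$ to define an equivariant rational map $\Sigma$ from $\cM$ onto Hunt's invariant quintic $I_5\subset\PP^5$, and he proved that $\deg\Sigma\geq10$ \cite[Theorem 8.8]{vG}. The six coordinates of $\Sigma$ turn out to be among the generators of our ring, in degree $(5,3)$. This gives us the base scheme of $\Sigma$, and we find that
$$
\deg\Sigma=40
$$
(Theorem \ref{degree}). The monodromy group is $S_{40}$ (Theorem \ref{mono}), so $\Sigma$ is not a composition of maps of smaller degree.

The main method is restriction to the strata of $D$, where the questions become questions on the Segre cubic. No machine computations are needed, but we use the character table of $W$, see section \ref{tables}.

\section{The cross ratio variety}

\subsection{The boundary.}\label{facts}
We work over $\CC$. The following facts can be found in \cite{N}, \cite[\S\S 1--4]{CG} and \cite[\S 2]{S}. The components $D_\alpha$ of $D$ are labelled by the positive roots of $E_6$, and the components $E_c$ of $E$ by the root subsystems $c$ of type $A_2^3$.

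\begin{itemize}
\item[(a)] The fourfold $\cC$ is smooth and projective, and $D+E$ is a simple normal crossing divisor with complement $\cM^0$. The map $F$ contracts the $E_c$ to the $40$ cusps and is an isomorphism over the rest of the normal variety $\cM$.
\item[(b)] The group $\Pic(\cC)$ is free and $\Pic(\cC)^W$ has rank two. One has
$$D=4H-3E,\qquad K_\cC=-H+E,\qquad H^4=27.$$
\item[(c)] The $E_c$ are disjoint copies of $(\PP^1)^3$ with normal bundle $\cO(-1,-1,-1)$. The divisor $D_\alpha$ meets $E_c$ only if $\alpha\in c$. The three positive roots of the $i$-th summand of $c$ give three fibres of the $i$-th projection.
\item[(d)] The reflection $s_\alpha$ fixes $D_\alpha$ pointwise. The image $F(D_\alpha)$ is a Segre cubic
$$x_1+\ldots+x_6=x_1^3+\ldots+x_6^3=0,$$
on which the centralizer of $s_\alpha$ acts through $S_6$. The map $D_\alpha\to F(D_\alpha)$ is the blow up of the ten nodes, with exceptional divisor $E\cap D_\alpha$. Another $D_\beta$ meets $D_\alpha$ only if $\beta\perp\alpha$, and these $15$ intersections are the strict transforms of the planes $x_i+x_j=x_k+x_l=x_m+x_n=0$.
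\end{itemize}
We will constantly use the classes
$$
Q:=2H-E,\qquad N:=5H-3E=H+D=3Q-H,
$$
and we write
$$
kH-mE=aN+bQ,\qquad a=2m-k,\quad b=3k-5m.
$$
Subtracting $D$ changes $(a,b)$ into $(a-2,b+3)$. Restrictions and pull-backs of a divisor class are denoted by the same letter.

\subsection{The strata of $D$.}\label{strata}
For a nonempty set $A$ of mutually perpendicular positive roots let
$$
Z_A:=\bigcap_{\alpha\in A}D_\alpha,\qquad
\partial Z_A:=Z_A\cap\bigcup_{\beta\notin A}D_\beta .
$$
For $|A|=1,2,3,4$ there are $36,\ 270,\ 540,\ 135$ such sets, and $F(Z_A)$ is a Segre cubic, a plane, a line, a point respectively. We call the $135$ points the Cayley points. Those on $D_\alpha$ form the orbit of $(1:-1:0:0:0:0)$.

We recall some classical geometry (cf.\ \cite[\S 9.4]{D}). The canonical class of $D_\alpha$ is $-Q$. The space $H^0(D_\alpha,Q)$ of quadrics through the nodes is spanned by the partial derivatives $x_i^2-x_j^2$ of the cubic. It defines a birational morphism $\phi$ from $D_\alpha$ onto the Igusa quartic, a normal hypersurface in $\PP^4$.

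If $|A|=2$, then $Z_A$ is a plane blown up in four nodes, and $\phi$ contracts it to a line by the pencil of conics through these nodes. So $H$ and $Q$ embed $Z_A$ in $\PP^2\times\PP^1$ as a divisor of bidegree $(2,1)$. The curve $\partial Z_A$ consists of the three singular conics, whose singular points are Cayley points. If $|A|=3$, then $Z_A$ is a component of such a conic and contains one Cayley point.

On this last curve $(H,E)$ has degrees $(1,2)$, and on a ruling of $E_c$ it has degrees $(0,-1)$. Therefore $H,E$ is a $\ZZ$-basis of $\Pic(\cC)^W$.

\subsection{The cusp divisors.}\label{cusp}
Let $\hh$ be the complex reflection representation of $W$. A subsystem $c$ gives a decomposition $\hh=\hh_1\oplus\hh_2\oplus\hh_3$ into planes. By \ref{facts}(c), a reflection in a root of the $i$-th summand fixes one fibre of the $i$-th projection pointwise and interchanges the two other boundary fibres. So there is a $W(A_2)^3$-equivariant identification
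$$
E_c=\PP(\hh_1)\times\PP(\hh_2)\times\PP(\hh_3)
$$
in which $D_\alpha\cap E_c$ is given by $\alpha=0$.

We write points of $\hh$ as $(\xi,\eta,\zeta)$, where each entry is a triple with sum zero. For a suitable choice of these coordinates the weights of the $27$ lines are
$$
\xi_i-\eta_j,\qquad\eta_i-\zeta_j,\qquad\zeta_i-\xi_j\qquad(1\leq i,j\leq3).
$$
The cyclic shift of $\xi,\eta,\zeta$ preserves them, so it lies in $W$. Hence the stabilizer of $c$ is transitive on the lines. Equivalently, the stabilizer of a line is transitive on the cusps.

\section{The invariant linear systems}

\subsection{The toric model.}
We follow \cite[\S 2]{vG}. Let $T$ be the torus whose characters are the monomials $t^n=t_1^{n_1}\cdots t_4^{n_4}$ with $\sum n_i$ even, and let $e$ be its identity element. The Weyl chambers of $D_4$ define a toric variety $\tT$. Its boundary divisors $V(\tau)$ are indexed by the elements of
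$$
S=\{\pm e_i,\ (\pm e_1\pm e_2\pm e_3\pm e_4)/2\}\quad\text{and}\quad R=\{\pm e_i\pm e_j\},
$$
and $t^n$ has order $\langle\tau,n\rangle$ along $V(\tau)$. Let $D_S$ and $D_R$ be the sums of the $V(\tau)$ over $S$ and $R$. Let $Y_1,\ldots,Y_{16}\subset T$ be the surfaces $t_i=t_j^{\pm1}=t_l^{\pm1}$, with $i<j<l$.

Naruki's construction (\cite[\S\S 10--12]{N}, \cite[2.8]{vG}) shows that $\cC$ is birational to $\tT$. Its prime divisors correspond to the prime divisors of $\tT$ and to the exceptional divisors of the blow ups of $e$ and of the $Y_i$. The $D_\alpha$ are the components of $D_S$ and the twelve divisors $t_i=t_j^{\pm1}$. The $E_c$ are the components of $D_R$ and the divisors over the $Y_i$.

\subsection{Definition.}
Let $m_e$ and $m_{Y_i}$ denote orders of vanishing. For $k,m\in\ZZ$ we put
$$
V_{k,m}:=\{f\in H^0(\tT,kD_S+(2k-m)D_R):\ m_e(f)\geq3k,\ \ m_{Y_i}(f)\geq m\ \ \forall i\}.
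$$
The monomials allowed in $f$ are those with $|n_i|\leq k$, $\sum|n_i|\leq2k$ and $|n_i|+|n_j|\leq2k-m$ for $i\neq j$. We write
$$
V:=V_{1,0},\qquad U:=V_{2,1},\qquad \cR:=\bigoplus_{k,m}V_{k,m}.
$$
By \cite[Theorems 5.4 and 5.7]{vG}, $V$ is the ten dimensional irreducible representation of $W$ and it defines the morphism $F$.

\subsection{Lemma.}
There are isomorphisms $V_{k,m}\cong H^0(\cC,kH-mE)$, compatible with products.

\ts
Since $V$ defines a morphism, $H$ is represented by the divisor whose coefficient at a prime divisor is minus the least order of an element of $V$ along it. The space $V$ is $W(D_4)$-invariant, so every root of $D_4$ occurs as an exponent in some element. The least orders along $D_S$ and $D_R$ are therefore $-1$ and $-2$.

In the basis of \cite[5.5]{vG}, the functions $f_1$ and $g_1$ have no common factor, and $f_5$ has order three at $e$ and does not vanish on the surface $t_2=t_3=t_4^{-1}$. So the least order is $0$ along the divisors of $T$ and along the $Y_i$, and it is $3$ at $e$. The conditions defining $V_{k,m}$ now say precisely that $(f)+kH-mE\geq0$ on $\cC$.
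\qed

\subsection{}\label{lin}
Clearly $V_{k,m}=0$ for $k<0$, and $\dim V_{0,-1}=1$. The action on $V$ given in \cite[5.4]{vG} linearizes $H$. With the natural linearization of $E$ we get an action of $W$ on $\cR$. The reflections of $W(D_4)$ act by composition. Hence $s_\alpha$ acts trivially on the fibres of $kH-mE$ over $D_\alpha$, and a section which is anti-invariant under $s_\alpha$ vanishes on $D_\alpha$.

\subsection{Table of six functions.}\label{six}
Let
$$
[ij]:=t_i+t_i^{-1}-t_j-t_j^{-1}=t_i^{-1}(t_it_j-1)(t_it_j^{-1}-1).
$$
We consider the following functions.
{\renewcommand{\arraystretch}{1.4}
$$
\begin{array}{c|l}
(k,m)&\text{element of }V_{k,m}\\ \hline
(0,-1)&\eps=1\\
(1,0)&[12][34]\\
(2,1)&q=(t_1-t_1^{-1})[23][24][34]\\
(4,3)&\Delta=[12][13][14][23][24][34]\\
(4,2)&P=[13]^2[24]^2[14][23]\\
(5,3)&G=\Delta\cdot[12](t_1-t_3)
\end{array}
$$
}

\subsection{Lemma.}\label{zeros}
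These functions lie in the indicated spaces. As sections on $\cC$, $\eps$ has divisor $E$ and $\Delta$ has divisor $D$. The section $P$ vanishes on all $D_\alpha$ except four, whose roots are perpendicular. The section $G$ vanishes on all $D_\alpha$ except one.

\ts
Each $[ij]$ has order two at $e$, and $[ij]$, $[il]$, $[jl]$ vanish on $t_i=t_j^{\pm1}=t_l^{\pm1}$. This gives the conditions on $m_e$ and $m_{Y_i}$. The conditions on the exponents are immediate for the first five functions.

The monomials of $\Delta$ and $P$ satisfy $|n_i|\leq3$ and $\sum|n_i|\leq6$, so both sections vanish on the components of $D_S$. Of the twelve other $D_\alpha$, $\Delta$ vanishes on all, and $P$ on all except $t_1=t_2^{\pm1}$ and $t_3=t_4^{\pm1}$. Since $\Delta$ is a section of the class of $D$, its divisor is $D$.

Finally, $[12](t_1-t_3)-t_1^2$ is a section of $D_S+2D_R$. The function $t_1^2$ fails to be such a section only through its double pole on $V(-e_1)$. So $G\in V_{5,3}$, and $V(-e_1)$ is the only $D_\alpha$ on which $G$ is not zero.
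\qed

\medskip

Applying $W$, we choose for each Cayley point $Z_B$ a section $P_B\in V_{4,2}$ which vanishes on $D_\beta$ exactly when $\beta\notin B$. For each $\alpha$ we choose $G_\alpha\in V_{5,3}$ which vanishes on $D_\beta$ exactly when $\beta\neq\alpha$.

\subsection{Lemma.}\label{vanish}
If $0\leq2m\leq k$, then $H^i(\cC,kH-mE)=0$ for $i>0$.

\ts
The class $Q$ is nef, because $2Q=D+E$ and $Q$ is nef on every component of $D+E$. It is big, because $Q^4=16\cdot27-40\cdot6>0$. For $m\geq1$ we apply the Kawamata--Viehweg theorem to
$$
kH-mE=K_\cC+\tfrac12D+(k-2m)H+(m-\tfrac12)Q.
$$
For $m=0$ we apply it to $kH+E=K_\cC+(k+1)H$. This class has the same cohomology as $kH$, since $\cO(-1,-1,-1)$ has none.
\qed

\section{Restriction to the boundary}

\subsection{Lemma.}\label{onto}
The restriction maps $V\to H^0(D_\alpha,H)$, $U\to H^0(D_\alpha,Q)$ and $U\to H^0(E_c,Q)$ are surjective.

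\ts
The first statement follows from \ref{facts}(d). The section $q$ is not zero on $t_1=t_2$, so the second map is nonzero, and its target is irreducible under $S_6$. Hence $U$ has no base points on $D$, and the third map is nonzero. Its target $H^0(\cO(1,1,1))$ is irreducible under $W(A_2)^3$ by \ref{cusp}.
\qed

\subsection{Lemma.}\label{igusa}
The restriction of $G_\alpha$ to $D_\alpha$ has divisor $\partial D_\alpha$. If $b<0$, then $H^0(D_\alpha,aN+bQ)=0$. If $a,b\geq0$, this space is the restriction of $G_\alpha^a\cdot\Sym^bU$ and has dimension
$$
\iota(b):=\binom{b+4}{4}-\binom{b}{4}.
$$

\ts
The five hyperplanes $x_1+x_j=0$ cut out the $15$ planes on the Segre cubic, and each node lies on three of these hyperplanes. Thus $\partial D_\alpha$ has class $N$. This divisor is exceptional for $\phi$, and the Igusa quartic is normal. So $\phi_*\cO(a\,\partial D_\alpha)\subset\cO$, with equality for $a\geq0$. All statements now follow from the projection formula and Lemma \ref{onto}.
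\qed

\subsection{Lemma.}\label{segre}
On $D_\alpha$, the map $H^0(H)\otimes H^0(Q)\to H^0(H+Q)$ has a one dimensional kernel. For $i=1,2$ and $n\geq0$ the map
$$
\Sym^iH^0(H)\otimes\Sym^nH^0(Q)\longrightarrow H^0(iH+nQ)
$$
is surjective.

\ts
The canonical class is $-Q$, and $H$, $Q$ are nef and big. So $iH+nQ$ has no higher cohomology if $i\geq0$, $n\geq-1$ and $(i,n)\neq(0,-1)$. In particular $H+Q=3H-E$ has $34-10=24$ sections. An element of the kernel of the first map is a linear vector field tangent to the Segre cubic. The automorphism group of the cubic is finite, so the kernel is spanned by the Euler field, and the map is onto.

The case $n=0$ is clear. For the other cases we use the usual consequence of the Koszul complex: if $M$ is base point free and $H^r(L-rM)=0$ for all $r>0$, then $H^0(L)\otimes H^0(M)\to H^0(L+M)$ is surjective.

First take $L=H+Q$ and $M=H$. We know that $H^1(Q)=0$. As $\cO_{E\cap D_\alpha}$ has no higher cohomology, $H^2(H-E)=H^2(H)=0$ and $H^3(-E)=H^3(\cO)=0$. This settles $(i,n)=(2,1)$.

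Next take $L=iH+nQ$, with $n\geq1$, and $M=Q$. The only group not covered by the vanishing above is $H^3(iH-2Q)$. It is dual to $H^0((2-i)H-E)$, which is zero because the nodes span $\PP^4$. Induction on $n$ completes the proof.
\qed

\subsection{Lemma.}\label{cayley}
The $135$ sections $P_B$ together with $\eps\Delta$ form a basis of $V_{4,2}$, and $P_B$ is not zero at $Z_B$.

\ts
The target of $\phi$ is the projective space of $\CC^6/\CC(1,\ldots,1)$. Let $w_1,\ldots,w_6$ be the images of the standard basis, so $\sum w_i=0$. The Cayley points of $D_\alpha$ map to the points $w_i+w_j$.

Suppose that a quadratic form with Gram matrix $(g_{ij})$ vanishes at these points. Then $2g_{ij}=-g_{ii}-g_{jj}$ for $i\neq j$, and $\sum_jg_{ij}=0$ gives $2g_{ii}=-\sum_jg_{jj}$ for all $i$. So the form is zero.

An element of $V_{4,2}$ which vanishes at all Cayley points therefore vanishes on $D$, and it lies in $\Delta V_{0,-1}=\CC\eps\Delta$. Now $P_B$ vanishes at all Cayley points other than $Z_B$, but not on all of $D$. The lemma follows.
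\qed

\subsection{Proposition.}\label{nefdim}
For $0\leq2m\leq k$ we have
$$
\dim V_{k,m}=p(k)-10m^2(m+1)^2,\qquad p(k):=\frac{(3k^2+3k+2)(3k^2+3k+4)}{8}.
$$
In particular $V_{2,0}$, $U$ and $V_{3,1}$ have dimensions $55$, $15$ and $150$.

\ts
By Lemma \ref{vanish} the dimension is the Euler characteristic. Restricting $m$ times to $E$ gives $\chi(kH-mE)=\chi(kH)-40(1^3+\ldots+m^3)$.

The polynomial $\chi(kH)$ was found in \cite{Fre} and \cite{CG}; it can be recovered as follows. By Serre duality $\chi(kH)=\chi(kH+E)=\chi((-1-k)H)$, so it is a quadratic polynomial in $k(k+1)$. Its leading coefficient is $27/24$ and its constant term is $1$. Lemma \ref{cayley} gives $\chi(4H)=136+360=496$. These three conditions characterize $p(k)$.
\qed

\section{The ring of sections}

\subsection{Lemma.}\label{mult}
The maps $\Sym^2V\to V_{2,0}$ and $V\otimes U\to V_{3,1}$ are isomorphisms, and $\Sym^2U\to V_{4,2}/\CC\eps\Delta$ is injective.

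\ts
For an irreducible representation $X$ of $W$, let $\tau_X$ be the trace of a reflection and let $X^\alpha$ be the subspace fixed by $s_\alpha$. The sum of the $36$ reflections acts on $X$ by the scalar $\omega_X=36\tau_X/\dim X$. We use invariant hermitian forms. For irreducible $X$ and $X'$, the orthogonal projection of $X\otimes X'$ onto $X^\alpha\otimes X'^\alpha$ is
$$
\pi_\alpha=\tfrac14(1+s_\alpha)\otimes(1+s_\alpha).
$$
On an irreducible subrepresentation $J\subset X\otimes X'$ we thus have
\begin{equation}\label{sum}
\sum_\alpha\pi_\alpha=\tfrac14(36+\omega_X+\omega_{X'}+\omega_J).
\end{equation}
If $X$ and $X'$ are spaces of sections, multiplication followed by restriction to $D_\alpha$ factors through $\pi_\alpha$, by \ref{lin}.

Since $\tau_V=0$, we have $V^\alpha\cong H^0(D_\alpha,H)$. The Segre cubic lies on no quadric, so an irreducible $J$ in the kernel of $\Sym^2V\to V_{2,0}$ is killed by all $\pi_\alpha$. Then $\omega_J=-36$ by (\ref{sum}), but $\Sym^2V$ has no such summand (see \ref{reps}). So the first map is injective, and both sides have dimension $55$.

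By \ref{reps}, the $15$-dimensional subrepresentation $\eps U$ of $V_{2,0}$ is irreducible, with $\tau_U=\pm5$. The quotient is the sum of the fibres of $2H$ at the $40$ cusps. An involution acts trivially on such a fibre if it fixes the cusp, and $s_\alpha$ fixes at least ten cusps. The trace of $s_\alpha$ on $\Sym^2V$ is $5$, so $\tau_U=-5$. Hence $\omega_U=-12$ and $U^\alpha\cong H^0(D_\alpha,Q)$.

The Igusa quartic lies on no quadric either. So an irreducible $J$ in the kernel of the third map has $\omega_J=-12$, which is excluded by \ref{reps}.

Finally let $J$ be irreducible and in the kernel of $V\otimes U\to V_{3,1}$. By Lemma \ref{segre}, $\pi_\alpha(J)$ lies in the span of one unit vector $v_\alpha\in V^\alpha\otimes U^\alpha$. If the $y_i$ form an orthonormal basis of $J$, the trace of (\ref{sum}) gives
$$
6\dim J+9\tau_J=\sum_\alpha\sum_i|\langle y_i,v_\alpha\rangle|^2\leq36.
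$$
For the four summands of $V\otimes U$ the left hand side is $60$, $270$, $90$ and $480$. So the second map is injective, and both sides have dimension $150$.
\qed

\subsection{Theorem.}\label{gens}
The ring $\cR$ is generated by $\eps$, $V$, $U$, $\Delta$, the $P_B$ and the $G_\alpha$, and thus by the $W$-orbits of the six functions of \ref{six}. A minimal set of homogeneous generators has $78$ elements, with the following degrees:
$$
\begin{array}{c|cccccc}
(k,m)&(0,-1)&(1,0)&(2,1)&(4,3)&(4,2)&(5,3)\\ \hline
\text{number}&1&10&15&1&15&36
\end{array}
$$

\ts
Let $\cR'$ be the subring generated by the listed sections, and let $L=kH-mE=aN+bQ$ with $k\geq0$. We will show that
$$
V_{k,m}\subset\cR'+\Delta V_{k-4,m-3}\quad(a\geq-1),\qquad
V_{k,m}\subset\cR'+\eps V_{k,m+1}\quad(a\leq-2).
$$
Then $\cR=\cR'$ follows by induction on $k$ and, for fixed $k$, by descending induction on $m$.

\smallskip
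{\it The case $a\geq1$.}
By Lemma \ref{igusa}, every section of $L$ on $D_\alpha$ comes from $G_\alpha^a\Sym^bU$, and this space vanishes on the other $D_\beta$. Hence
\begin{equation}\label{rec}
V_{k,m}=\sum_\alpha G_\alpha^a\Sym^bU+\Delta V_{k-4,m-3},
\end{equation}
where the first sum is zero if $b<0$. Moreover $V_{k,m}$ maps onto $\bigoplus_\alpha H^0(D_\alpha,L)$.

\smallskip
{\it The case $a\in\{0,-1\}$.}
Here $L=jH+mQ$ with $j\in\{0,1\}$ and $m\geq0$. By Lemmas \ref{cayley} and \ref{mult} we may assume that $m\geq2$ and $j+m\geq3$. We claim:

\begin{quote}
every section $\sigma$ of $L$ on $Z_A$ which vanishes on $\partial Z_A$ is the restriction of an element of $\cR'$ which vanishes on all $D_\beta$ with $\beta\notin A$.
\end{quote}

\noindent
Granting this, we subtract elements of $\cR'$ from a given $f\in V_{k,m}$ to make it vanish on the $Z_A$ with $|A|=4,3,2,1$ in turn. What remains is divisible by $\Delta$.

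To prove the claim, choose $B\supset A$ with $|B|=4$. If $|A|=4$, multiply $P_B$ by elements of $V$ and $U$ which are not zero at $Z_B$.

If $|A|=3$ or $2$, the divisor $\sum_{\beta\in B-A}Z_A\cap D_\beta$ on $Z_A$ is a point on a line or a singular conic. It is cut out by a section of $H$ or $Q$ respectively. For $\beta\in B-A$, the involution $s_\beta$ acts on $Z_A$ as a reflection in $Z_A\cap D_\beta$ and preserves this divisor, so the section is anti-invariant. By Lemma \ref{onto} and averaging, it lifts to an element $u_A$ of $V$ or $U$ which is anti-invariant under all these $s_\beta$. Then $P_Bu_A$ vanishes on all $D_\beta$ with $\beta\notin A$, and its divisor on $Z_A$ is $\partial Z_A$.

For $|A|=3$, $L$ has degree $j$ on $Z_A$. So $\sigma=0$ if $j=0$, and $\sigma$ comes from $P_Bu_A\Sym^{m-2}U$ if $j=1$.

For $|A|=2$, the quotient $\sigma/(P_Bu_A)$ is a section of $\cO(j,m-3)$ on $Z_A\subset\PP^2\times\PP^1$. It extends to $\PP^2\times\PP^1$, because $\cO(j-2,m-4)$ has no cohomology. So it is zero if $m=2$, and otherwise it comes from $\Sym^jV\cdot\Sym^{m-3}U$.

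For $A=\{\alpha\}$, the quotient $\sigma/G_\alpha$ is a section of $(j+1)H+(m-3)Q$ on $D_\alpha$. If $m\geq3$ it comes from $\cR'$ by Lemmas \ref{onto} and \ref{segre}. If $(j,m)=(1,2)$ it is a section of the exceptional divisor $E\cap D_\alpha$, hence a multiple of $\eps$. This proves the claim.

\smallskip
{\it The case $a\leq-2$.}
It suffices to show that the part of $\cR'$ of degree $(k,m)$ maps onto $\bigoplus_cH^0(E_c,\cO(m,m,m))$. We may assume $m\geq0$. As $H^1(\cC,Q)=0$, there is an element $f_c\in V_{2,0}=\Sym^2V$ which vanishes at all cusps except $c$. Choose $v\in V$ which is not zero at $c$. The space $f_c\,v^{k-2m-2}\Sym^mU$ maps onto the summand of $c$, by Lemma \ref{onto}, and to zero in the other summands.

\smallskip
{\it Minimality.}
Grade $\cR$ by $k-m$. Then $\eps$, $V$, $U$ and $\Delta$ have degree one, so all of them are needed, and the $P_B$ and $G_\alpha$ have degree two. The decomposable part of $V_{4,2}$ is $\Sym^2U\oplus\CC\eps\Delta$, of codimension $136-121=15$. The decomposable part of $V_{5,3}$ is $\Delta V$, of codimension $36$ by the first case.
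\qed

\subsection{}
Let $Z$ be the union of the $270$ surfaces $Z_A$, which is the singular locus of $D$. The $a$-th symbolic power of its ideal sheaf is
$$
\cI_Z^{(a)}:=\bigcap_{|A|=2}\cI_{Z_A}^a,
$$
and we put $\cI_Z^{(a)}=\cO_\cC$ for $a\leq0$.

\subsection{Theorem.}\label{systems}
Let $k\geq0$ and $m$ be integers, and let $a=2m-k$, $b=3k-5m$.
\begin{enumerate}
\item If $m<0$, then $V_{k,m}=\eps^{-m}V_{k,0}$.
\item If $0\leq2m\leq k$, then $V_{k,m}$ is base point free of dimension $p(k)-10m^2(m+1)^2$. It embeds $\cC$ if and only if $0<2m<k$.
\item If $a>0$ and $b\geq0$, then the base ideal of $V_{k,m}$ is $\cI_Z^{(a)}$. With $r=\lceil a/2\rceil$,
$$
\dim V_{k,m}=\dim V_{k-4r,m-3r}+36\sum_{i=0}^{r-1}\iota(b+3i),
$$
and the first term on the right is given by (2).
\item If $b<0$, then $V_{k,m}=\Delta^rV_{k-4r,m-3r}$ with $r=\lceil-b/3\rceil$. The space $V_{k-4r,m-3r}$ is zero if $k<4r$ and is described by (1)--(3) otherwise.
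\end{enumerate}

\ts
For $m<0$ the class $kH-mE$ has no sections on $E_c$, and for $b<0$ it has none on $D_\alpha$. Repeating these observations gives (1) and (4).

For (2) we write $kH-mE=(k-2m)H+mQ$. By Lemma \ref{onto}, $U$ has no base points on $D+E$. We view $\cM^0$ as the space of six general points in $\PP^2$. Fix the first four in standard position and write the others as $(1:y_1:y_2)$ and $(1:y_3:y_4)$. Then $\cM^0$ is an affine open subset of $(\CC^*)^4$. The form $\bigwedge dy_i/y_i$ has no zeros on $\cM^0$, and it has logarithmic poles along $D+E$. So it is a section of $K_\cC+D+E=3H-E$. As $V_{3,1}=V\cdot U$, the space $U$ has no base points on $\cM^0$ either. Hence all systems in (2) are base point free.

Consider the morphism $\cC\to\PP^9\times\PP^{14}$ given by $V$ and $U$. It is injective, since $U$ embeds each $E_c$, and it is an immersion outside $E$. For $x\in E_c$ choose $u\in U$ and $v\in V$ which are not zero at $x$. Then $\eps u/v^2$ is a local equation of $E_c$, and it is pulled back from $\PP^9$ by Lemma \ref{mult}. So the kernel of $dF$ at $x$ is tangent to $E_c$, and the morphism is an immersion at $x$ too. Thus $H+Q$ is very ample, and so is $kH-mE$ for $0<2m<k$. The multiples of $H$ and of $Q$ are not ample, by \ref{strata}.

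The dimension formula in (3) follows by applying the first case of the proof of Theorem \ref{gens} $r$ times. The remaining class is $(b+3r)Q$ or $H+(b+3r-3)Q$, so it is covered by (2). In particular there are no base points outside $D$.

Let $x$ lie on exactly $j\geq1$ components $D_{\alpha_1},\ldots,D_{\alpha_j}$ of $D$, with local equations $\delta_1,\ldots,\delta_j$. By Lemma \ref{igusa}, near $x$ the section $G_{\alpha_i}$ is a unit times $\prod_{l\neq i}\delta_l$. The other $G_\beta$ are divisible by $\delta_1\cdots\delta_j$. By (\ref{rec}) and induction on $a$, the base ideal at $x$ is
$$
\Big(\prod_{l\neq i}\delta_l^a:\ 1\leq i\leq j\Big)+\delta_1\cdots\delta_j\,\cI_Z^{(a-2)}.
$$
The ideal $\cI_Z^{(a)}$ is generated by the monomials $\prod\delta_i^{n_i}$ with $n_i+n_l\geq a$ for all $i\neq l$, and it contains both summands. Such a monomial lies in the first summand if some $n_i$ is zero, and in the second one otherwise. So the two ideals are equal.
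\qed

\section{Hunt's quintic}

\subsection{Supercrosses.}\label{super}
We recall the construction of \cite[\S 8]{vG}. A tritangent $t$ defines a divisor $D_t$, which parametrizes the surfaces on which the three lines of $t$ meet in an Eckardt point. It is fixed pointwise by an involution in $W$.

For each of the $27$ lines $l$, with weight $\lambda_l\in\hh^*$, there is a supercross $F_l\in V_{5,0}$. It is a product of five elements of $V$, each of which vanishes on four $D_\alpha$ with perpendicular roots. Its divisor on $\cC-E$ is
$$
\sum_{t\ni l}D_t+\sum_{\lambda_l(\alpha)=0}D_\alpha .
$$
The group $W$ permutes the $F_l$ up to the determinant character, and they span the twist of $\hh$ by that character \cite[8.3, 8.4]{vG}. Since $\hh$ occurs once in the permutation representation on the lines, we have
$$
F_l=\lambda_l(\Theta)\qquad\text{for some}\quad\Theta\in\hh\otimes V_{5,0},
$$
and $\Theta$ is $W$-invariant up to sign. It defines the map $\Sigma:\cC\dashrightarrow\PP(\hh)$. By \cite[Theorem 8.6]{vG} the closure of the image is the irreducible quintic $I_5$ given by $\sum\lambda_l^5=0$.

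\subsection{Lemma.}\label{nearD}
The $F_l$ are divisible by $\eps^3$, so we may and will regard $\Theta$ as an element of $\hh\otimes V_{5,3}$. Near a point which lies on $D_{\alpha_1},\ldots,D_{\alpha_j}$ and on no other $D_\beta$, we have
$$
\frac{\Theta}{\Delta}=\frac{\alpha_1}{\delta_1}+\ldots+\frac{\alpha_j}{\delta_j}+\theta
$$
in a local trivialization of $H$. Here the $\delta_i$ are suitable local equations of the $D_{\alpha_i}$, and $\theta$ is regular with values in $\hh$.

\ts
A set of $1,2,3,4$ perpendicular roots lies in $10,4,2,0$ of the subsystems $c$. So each of the five factors of $F_l$ vanishes on at least $4\cdot10-6\cdot4+4\cdot2=24$ of the $E_c$. By \ref{cusp}, the order of $F_l$ along $E_c$ does not depend on $c$. It is therefore at least $5\cdot24/40=3$.

The weights which vanish on $\alpha$ span its annihilator in $\hh^*$. So the restriction of $\Theta$ to $D_\alpha$ is $\alpha$ times a nonzero section of $N$. By Lemma \ref{igusa} there are constants $\kappa_\alpha\neq0$ with
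$$
\Theta-\sum_\alpha\kappa_\alpha\,\alpha\otimes G_\alpha\ \in\ \hh\otimes\Delta V .
$$
Finally $G_\alpha/\Delta$ is regular outside $D_\alpha$, and near $D_\alpha$ it is the inverse of a local equation.
\qed

\subsection{Lemma.}\label{onE}
The base scheme of $\Theta$ meets $E_c-D$ in eight reduced points, which form one orbit under $W(A_2)^3$. The image $\Sigma(E_c)$ spans $\PP^5$.

\ts
As $H$ is trivial on $E_c$, the quotient $\Theta/\Delta$ gives a rational map $f=(f_1,f_2,f_3)$ from $E_c$ to $\hh_1\oplus\hh_2\oplus\hh_3$. Both $\Theta$ and $\Delta$ change sign under $s_\alpha$, as one sees along $D_\alpha$. So $f$ is $W(A_2)^3$-equivariant.

By Lemma \ref{nearD}, $f_1$ has poles only on three fibres of the first projection, so it depends only on $\xi\in\PP(\hh_1)$. Its poles are simple, and the residue at $\alpha=0$ is a nonzero multiple of $\alpha$. Write $\sigma_n(\xi)=\sum\xi_i^n$. The equivariant map $\psi:\PP(\hh_1)\dashrightarrow\hh_1$ given by
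$$
\psi_i(\xi)=\frac{\sigma_2(\xi)}{(\xi_i-\xi_j)(\xi_i-\xi_l)},\qquad\{i,j,l\}=\{1,2,3\},
$$
has poles of the same kind. Subtracting a multiple of $\psi$ from $f_1$ we can remove one pole, hence all three. The difference is then an invariant constant, so it is zero.

The same holds for $f_2$ and $f_3$. Thus $f=(c_1\psi(\xi),c_2\psi(\eta),c_3\psi(\zeta))$ with $c_i\neq0$. Its values span $\hh$, and its zero scheme is $\sigma_2(\xi)=\sigma_2(\eta)=\sigma_2(\zeta)=0$.
\qed

\subsection{Cyclic surfaces.}\label{cyclic}
We use the classification of Eckardt points (\cite[\S 9.5]{D}, \cite[\S 13]{DD}). A smooth cubic surface with at least nine Eckardt points is either the Clebsch surface or a cyclic surface $x_0^3=g(x_1,x_2,x_3)$. On the Clebsch surface only $15$ lines contain an Eckardt point. A cyclic surface has nine Eckardt points at the flexes of the curve $x_0=g=0$, and each line contains one of them. It has no others, unless it is the Fermat surface, which has $18$.

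The Fermat surface has $648$ automorphisms, so it gives $51840/648=80$ points of $\cM^0$, the Fermat points. Let $\Gamma\subset\cC$ be the closure of the curve of marked cyclic surfaces.

\subsection{Proposition.}\label{base}
The curve $\Gamma$ does not meet $D$, and with its reduced structure it is the base scheme of $\Theta$ on $\cC-D$. Near a Fermat point it is the union of the four axes of a system of analytic coordinates, and elsewhere it is smooth. It meets each $E_c$ transversally in eight points, and $H\cdot\Gamma=240$.

\ts
By \ref{super}, a point $x\in\cM^0$ is a base point if and only if each line of the corresponding surface contains an Eckardt point. This requires at least nine Eckardt points, so it holds exactly for the cyclic surfaces.

The germ of $\cM^0$ at $x$ is the base of the universal deformation of the surface, and the stabilizer of $x$ in $W$ is its automorphism group. In coordinates in which this group acts linearly, the $D_t$ through $x$ are hyperplanes. If $x\in\Gamma$ is not a Fermat point, each $F_l$ is a unit times one linear form. So the base scheme is smooth at $x$.

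At a Fermat point we use the deformation
$$
\sum_{i=1}^4x_i^3+\sum_{i=1}^4u_i\prod_{j\neq i}x_j .
$$
The $18$ hyperplanes are $u_i=\rho u_j$ with $\rho^3=1$. Each line lies in two Eckardt planes, which involve complementary pairs of indices. So up to units the $F_l$ are the $27$ products $(u_i-\rho u_j)(u_k-\rho'u_n)$ with $\{i,j,k,n\}=\{1,2,3,4\}$. They generate the ideal $(u_iu_j:\ i\neq j)$ of the coordinate axes.

Lemma \ref{nearD} shows that all base points near $D$ lie on $D$. So $\Gamma$ does not meet $D$. It does meet $E$, since $\cM^0$ is affine. By symmetry it then passes through all $320$ points found in Lemma \ref{onE}. At such a point the base scheme contains a curve and meets $E$ in a reduced point, so it is a smooth curve transversal to $E$. Finally $4H\cdot\Gamma=(D+3E)\cdot\Gamma=960$.
\qed

\subsection{Theorem.}\label{degree}
The rational map $\Sigma:\cM\dashrightarrow I_5$ has degree $40$.

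\ts
We resolve $\Sigma$ by blow ups $\cC_3\to\cC_2\to\cC_1\to\cC$.

To get $\cC_1$ we blow up the Cayley points, then the strict transforms of the curves $Z_A$, and then those of the surfaces $Z_A$; this is the modification used in \cite{HKT}. For $1\leq|A|\leq4$ let $X_A\subset\cC_1$ be the divisor lying over $Z_A$, and put
$$
L_1:=H+\sum_AX_A .
$$
Over a point as in Lemma \ref{nearD}, $\cC_1$ is covered by charts $\delta_i=y_1\cdots y_i$ $(1\leq i\leq j)$, one for each ordering of the roots. In such a chart $\sum X_A$ is given by $y_1\cdots y_j=0$, and
$$
y_1\cdots y_j\,\frac{\Theta}{\Delta}=\alpha_j+y_j\alpha_{j-1}+\ldots+(y_2\cdots y_j)\alpha_1+(y_1\cdots y_j)\theta .
$$
So $\Sigma$ is defined by sections of $L_1$ which have no common zeros over $D$.

Take a general point of $Z_A$, so that $A=\{\alpha_1,\ldots,\alpha_j\}$ and $X_A$ is $y_1=0$. The formula shows that the projection and $\Sigma$ give a birational morphism
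\begin{equation}\label{XA}
X_A\longrightarrow Z_A\times\PP(\langle A\rangle),
\end{equation}
where $\langle A\rangle\subset\hh$ is the span of $A$. Therefore $L_1^iH^{3-i}X_A$ equals $\deg F(Z_A)$ if $i=|A|-1$, and it is zero otherwise. It follows that
\begin{align*}
L_1^4&=H^4+(L_1^3+L_1^2H+L_1H^2+H^3)\sum_AX_A\\
&=27+36\cdot3+270+540+135=1080 .
\end{align*}

Let $\cC_2$ be the blow up of $\cC_1$ in the $80$ Fermat points, with exceptional divisor $\Phi$, and let $L_2=L_1-2\Phi$. In a chart $u_i=u_1v_i$ $(i=2,3,4)$ the ideal $(u_iu_j:\ i\neq j)$ becomes $u_1^2(v_2,v_3,v_4)$. So $\Sigma$ is now defined by sections of $L_2$, and by Proposition \ref{base} their base scheme is the smooth strict transform $\Gamma'$ of $\Gamma$. We have
$$
L_2^4=1080-80\cdot2^4=-200,\qquad L_2\cdot\Gamma'=240-80\cdot4\cdot2=-400 .
$$

Let $\cN$ be the normal bundle of $\Gamma'$. We claim that $\cN^*\otimes L_2$ is trivial on each component of $\Gamma'$. Such a component is fixed pointwise by an element $z\in W$ of order three, induced by the covering transformation of the cyclic surfaces over $\PP^2$. As $\hh$ is the primitive cohomology of the surface, $z$ has no invariants in $\hh$. So $\hh^*$ is the sum of two eigenspaces of dimension three.

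At a general point, $\cN$ is spanned by deformations of the equation of the form $x_0\cdot(\text{quadric in }x_1,x_2,x_3)$. So $z$ acts on $\cN$, and on $\cN^*\otimes L_2$, by a scalar. The equivariant surjection $\hh^*\otimes\cO\to\cN^*\otimes L_2$ given by $\Theta$ must then kill one eigenspace. The other eigenspace trivializes this rank three bundle, which proves the claim. In particular $\deg\cN=3L_2\cdot\Gamma'=-1200$.

Let $\cC_3$ be the blow up of $\cC_2$ in $\Gamma'$, with exceptional divisor $\Psi$. Then $\Sigma$ is a morphism on $\cC_3$, with hyperplane class $L_3=L_2-\Psi$. The formula for the blow up of a curve in a fourfold gives
$$
L_3^4=L_2^4-4L_2\cdot\Gamma'+\deg\cN=-200+1600-1200=200 .
$$
As $I_5$ has degree five, $\deg\Sigma=200/5=40$.
\qed

\section{The monodromy group}

\subsection{The singularities of $I_5$.}\label{sing}
In the coordinates of \ref{cusp} we have
$$
\sum_l\lambda_l^5=10\sum_{\rm cyclic}\sigma_3(\xi)\big(\sigma_2(\eta)-\sigma_2(\zeta)\big).
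$$
Hunt \cite[\S 7.2]{H} showed that the singular locus of $I_5$ consists of $120$ lines, which are the $\PP(\hh_i)$, and that the tangent cone at a root is the cone over the Segre cubic. The points of $\PP(\hh_1)$ which are not roots have $\sigma_3(\xi)\neq0$, so there the tangent cone is a quadric of rank four.

Both cones have rational singularities. Deformations of rational singularities are rational \cite{E}, so the hypersurface $I_5$ has rational, hence canonical, singularities.

\subsection{Proposition.}\label{branch}
The local monodromy of $\Sigma$ around a component of its branch divisor is a transposition, a product of two disjoint transpositions, or a product of three disjoint $5$-cycles. A transposition does occur.

\ts
The canonical bundle of $I_5$ is $\cO(-1)$. By \ref{sing}, pulling back $4$-forms gives a regular section $J$ of
$$
K_{\cC_3}+L_3=E+\sum_A|A|X_A+\Phi+\Psi .
$$
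If a prime divisor is not contracted by $\Sigma$, its ramification index is one more than the order of $J$ along it.

Let $\Omega$ be the standard twisted $5$-form on $\PP^5$ and let $\ell$ be the linear form $(\alpha,\cdot)$. The residue of $\Omega/(\ell\sum\lambda_l^5)$ generates the canonical bundle of $I_5$ near the point $\Sigma(D_\alpha)=[\alpha]$, and it is $s_\alpha$-invariant. A regular $4$-form which is invariant under a reflection vanishes on the mirror. So $J$ vanishes on $D_\alpha$. On $\cC$, $J$ is thus an element of $V_{4,2}$ which is divisible by $\Delta$, that is, a multiple of $\eps\Delta$. Hence the divisor of $J$ on $\cC_3$ is exactly the one displayed above.

The $X_A$ with $|A|\leq3$ are contracted, by (\ref{XA}). The components of $\Psi$ are mapped to planes, by the end of the proof of Theorem \ref{degree}. Three types of divisors remain.

For $|A|=4$, the divisor $X_A$ has index five and maps birationally onto $\PP(\langle A\rangle)\cong\PP^3$. The roots in $\langle A\rangle$ form a $D_4$, which contains three such sets $A$. So we get three $5$-cycles.

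A component of $\Phi$ has index two. The six quadrics $u_iu_j$ map it birationally onto a threefold of degree four.

The divisor $E_c$ has index two. Since $H$ is trivial on it, (\ref{XA}) gives
$$
L_1^3E_c=\sum_AL_1^2X_AE_c=\sum_{|A|=3}Z_A\cdot E_c=27 .
$$
In $\cC_3$ it is blown up in eight further points, so $L_3^3E_c=19$. Its image is not a linear space, by Lemma \ref{onE}, and $19$ is prime. So $E_c$ maps birationally onto a threefold of degree $19$.

The three types of images have different degrees, and it remains to count the divisors of index two with a given image. There are at most $20$, since $\deg\Sigma=40$. Every proper subgroup of $W$, other than the kernel of the determinant, has index at least $27$ \cite{At}. The stabilizer of $\Sigma(E_c)$ is a proper subgroup which contains reflections, and its index divides $40$. So the $40$ images are distinct, and each gives a transposition. The stabilizer of one of the quartic threefolds has index at least $80/20=4$, hence at least $27$. So at most two components of $\Phi$ lie over it.
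\qed

\subsection{Theorem.}\label{mono}
The monodromy group of $\Sigma$ is the symmetric group $S_{40}$.

\ts
The group is transitive and contains a transposition, so by Jordan's theorem it suffices to show that it is primitive. Suppose there is a system of blocks of size $n$, where $n$ divides $40$ and $1<n<40$.

If $n=2$, the number of points moved by an element of order five is divisible by ten, whereas we found such an element which moves $15$ points. So $n\geq4$. An element of prime order $d$ which moves a block then moves at least $4d$ points. By Proposition \ref{branch}, all local monodromies therefore preserve each block.

The blocks thus define an irreducible normal cover of $I_5$, of degree $40/n>1$, which is unramified in codimension one. By purity it is \'etale over the smooth locus. A general $\PP^3$ meets $I_5$ in a smooth quintic surface inside this locus, and by Bertini's theorem the cover remains connected over that surface. This is impossible, since a smooth surface in $\PP^3$ is simply connected.
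\qed

\section{Tables}\label{tables}

\subsection{Dimensions.}
Theorem \ref{systems} gives the following values of $\dim V_{k,m}$.
$$
\begin{array}{c|rrrrrrr}
 &k=1&2&3&4&5&6&7\\ \hline
m=0&10&55&190&496&1081&2080&3655\\
1&0&15&150&456&1041&2040&3615\\
2&0&0&0&136&721&1720&3295\\
3&0&0&0&1&46&640&2215\\
4&0&0&0&0&0&15&330
\end{array}
$$

\subsection{$W(E_6)$-representations.}\label{reps}
We write $d_\tau$ for an irreducible representation of dimension $d$ in which a reflection has trace $\tau$, so that $V=10_0$. The symbols $15_5$ and $15_{-5}$ refer to the two summands of $\Sym^2V$, which are $15_q$ and $15_m$ in the notation of Frame. The character table (\cite{Fra}, \cite{At}) gives:
$$
\begin{array}{rcl}
\Sym^2(10_0)&=&1_1+15_5+15_{-5}+24_4,\\
\Sym^2(15_{-5})&=&1_1+15_5+20_{10}+24_4+60_0,\\
10_0\otimes15_{-5}&=&10_0+30_{10}+30_{-10}+80_0.
\end{array}
$$

\end{document}
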